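\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Kbar}{\overline K}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Rist}{Rist}

\begin{document}

\title[Jacobians of curves defined by iteration]{Simplicity theorems for
Jacobians of curves defined by quadratic iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

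\begin{abstract}
Let $f(x)=x^2+c$. The Jacobian of the curve $y^2=f^n(x)-\beta$ is
isogenous to a product $J_1\times\dots\times J_{n-1}$, where $J_m$ has
dimension $2^{m-1}$ and does not depend on $n$.

We show that if $c$ and $\beta$ are rational, $f$ is not post-critically
finite, and $\beta$ is neither periodic nor post-critical, then $J_m$ is
absolutely simple with endomorphism ring $\Z$ for all large $m$. The same
holds over every number field when $(f,\beta)$ is eventually stable.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $K$ be a number field, let $f(x)=x^2+c\in K[x]$, and let $\beta\in K$.
Write $f^n$ for the $n$th iterate of $f$, and put $c_n=f^n(0)$. We assume
that $\beta$ is not \textbf{post-critical}, that is, $\beta\neq c_n$ for
all $n\geq1$. Consider the smooth projective curves
\[
C_n:\ y^2=f^n(x)-\beta,\qquad B_n:\ y^2=(x-c)(f^n(x)-\beta),
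\]
and let $J_n=\Jac(B_n)$, which has dimension $2^{n-1}$. Every quadratic
$\varphi\in K[x]$ is conjugate over $K$ to some $x^2+c$, so up to twist the
$C_n$ include all curves $y^2=\varphi^n(x)$.

Rational points on twists of the $C_n$ govern the size of the Galois groups
of the polynomials $f^n(x)-\beta$. For this reason Hindes \cite{Hin} began
a study of their Jacobians. The curve $C_{n+1}$ is a double cover of both
$C_n$ and $B_n$, and he obtained an isogeny
\begin{equation}\label{decomp}
\Jac(C_n)\sim J_1\times\dots\times J_{n-1}.
\end{equation}
He then took up the problem of decomposing $\Jac(C_n)$ completely and of
finding its endomorphisms. We formulate it as follows. Throughout,
$\End$ denotes the ring of endomorphisms over $\Kbar$.

\begin{question}\label{q}
Are the factors $J_n$ in \eqref{decomp} simple? What is $\End(J_n)$?
\end{question}

Hindes proved simplicity over $\Q$ for the towers $y^2=\varphi^n(x)$ with
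$\varphi\equiv x^2-2$ modulo a prime $p\equiv\pm3\pmod 8$. He also showed
that for $\varphi=x^2-2$ the $J_n$ have complex multiplication. Zarhin's
criterion \cite{Zar} for a hyperelliptic Jacobian to have endomorphism ring
$\Z$ requires a symmetric or alternating Galois group, and the Galois groups
here are $2$-groups. A theorem of Yelton \cite{Yel} comes closer. For
integral $c$ and $\beta$, it shows that $J_n$ has open $2$-adic Galois
image, and hence $\End(J_n)=\Z$, if $f^n(x)-\beta$ is irreducible and some
odd prime divides $c_{n+1}-\beta$ but no earlier term $c_m-\beta$. Such
primes exist for large $n$ when $\beta$ is $0$ or preperiodic \cite{IS}. For
general $\beta$ their existence is a conjecture of Ingram and Silverman,
known under the $abc$-conjecture \cite{GNT}.

We say that $f$ is post-critically finite, or \textbf{PCF}, if the sequence
$(c_n)$ takes finitely many values. For $c\in\Q$ this means that
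$c\in\{0,-1,-2\}$. Our main result answers Question~\ref{q} over $\Q$ for
large $n$, with no hypothesis on irreducibility or on primitive divisors.

\begin{thm}\label{thmQ}
Let $c\in\Q\smallsetminus\{0,-1,-2\}$, and let $\beta\in\Q$ be neither
periodic nor post-critical for $f$. Then for all sufficiently large $n$ we
have
\[ \End(J_n)=\Z. \]
In particular, $J_n$ is absolutely simple for all sufficiently large $n$.
\end{thm}

The pair $(f,\beta)$ is \textbf{eventually stable} if the number of
irreducible factors of $f^n(x)-\beta$ in $K[x]$ is bounded. Jones and Levy
\cite{JL} conjecture that this holds whenever $\beta$ is not periodic, and
they prove it when $c$ is integral at some prime above $2$.

\begin{thm}\label{thmK}
Let $K$ be a number field. Suppose that $f$ is not PCF, that $\beta$ is not
post-critical, and that $(f,\beta)$ is eventually stable. Then
$\End(J_n)=\Z$ for all sufficiently large $n$.
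\end{thm}

The restriction on $f$ cannot simply be dropped, as $x^2$ and $x^2-2$ show.
We do not treat other PCF polynomials, or periodic $\beta$. Our proof uses
Faltings' theorem and gives no effective bound on the exceptional $n$. For
the curves $y^2=f^n(x)$ with $c$ an integer, a direct argument in the manner
of \cite{Yel} handles every $n$.

\begin{thm}\label{thmZ}
Let $c\in\Z\smallsetminus\{0,-1,-2\}$ and $\beta=0$. Then $\End(J_n)=\Z$ for
every $n\geq2$. Hence all the factors in \eqref{decomp} are absolutely
simple.
\end{thm}

To prove Theorem~\ref{thmK} we use primes that divide $c_n-w$ to an odd
power, where $w$ is an iterated preimage of $\beta$. These primes need not be
primitive. Their inertia groups nevertheless move only a sparse part of the
tree of preimages, and commutators, used as in the theory of branch groups
\cite{Gri}, produce Galois elements with prescribed local behavior. A
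$2$-descent on the torsion points then forces every endomorphism to be
scalar modulo $2$.

Section~\ref{prelim} collects facts on stability and on $2$-torsion.
Section~\ref{primes} supplies the primes, and Section~\ref{galois}
constructs the Galois elements. Theorems~\ref{thmQ} and~\ref{thmK} are proved
in Section~\ref{proofs}, and Theorem~\ref{thmZ} in Section~\ref{integers}.

\section{Preliminaries}\label{prelim}

From now on $\beta$ is neither periodic nor post-critical. (Eventual
stability implies that $\beta$ is not periodic.) Put $G=\Gal(\Kbar/K)$ and
$\Gamma=\Gal(\Kbar/\Kab)$, so that $\Gamma$ contains all commutators of $G$.

\subsection{The preimage tree and eventual stability}

Let $T$ be the binary tree whose set of vertices of level $m$ is
$R_m=f^{-m}(\beta)$. The children of $v$ are $\pm\sqrt{v-c}$. Let $T_w$
consist of $w$ and its descendants, whose members we say lie \emph{below}
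$w$, and put $R_m(w)=R_m\cap T_w$. Let $G_w$ be the stabilizer of $w$. The
group $G$ acts on each level through a $2$-group.

A vertex $w$ is \textbf{stable} if $G_w$ is transitive on every $R_m(w)$.
Descendants of stable vertices are stable. The number of $G$-orbits on $R_m$
is nondecreasing in $m$, so $(f,\beta)$ is eventually stable if and only if
all vertices of some level are stable.

We identify the subsets of a finite set $X$ with the elements of $\F_2^X$.
If a $2$-group acts transitively on $X$, then the invariants and
coinvariants of $\F_2^X$ are one-dimensional. Therefore
\begin{equation}\label{perm}
\begin{gathered}
\text{every nonzero submodule of $\F_2^X$ contains the set $X$, and}\\
\text{every set of odd size generates $\F_2^X$.}
\end{gathered}
\end{equation}

The next proof uses reduction to a Chebyshev polynomial, as in \cite{Hin}.

\begin{prop}\label{stableQ}
If $K=\Q$, then $(f,\beta)$ is eventually stable.
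\end{prop}

\begin{proof}
If $c$ is $2$-integral, this is \cite[Theorem 1.3]{JL}. Otherwise write
$c=a/b$ in lowest terms, with $b$ even. The odd numbers $a$ and $a+2b$ are not
both $\pm1$, so $c\equiv0$ or $c\equiv-2$ modulo some odd prime $p$.

If $v_p(\beta)<0$, every root of $f^n(x)-\beta$ has valuation
$v_p(\beta)/2^n$, so there are at most $|v_p(\beta)|$ irreducible factors.
If $c\equiv\beta\equiv0$, then $f^n(x+\beta)-\beta\equiv x^{2^n}$. The
valuations of $f^{i+1}(\beta)-f^i(\beta)$ increase strictly, so the constant
term has valuation $v_p(f(\beta)-\beta)$. This bounds the number of factors.

In the remaining cases fix a prime of $\overline\Q$ over $p$, and let
$(\alpha_m)$ be an infinite path from the root. There are
$z_m\in\overline\F_p^{\,*}$ with $z_{m+1}^2=z_m$ such that $\alpha_m$ reduces
to $z_m$ if $c\equiv 0$, and to $z_m+z_m^{-1}$ if $c\equiv-2$. If some $z_m$
has even order, then $[\F_p(z_m):\F_p]\gg2^m$. Hence $[\Q(\alpha_m):\Q]$
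doubles at all but finitely many steps, and the path contains a stable
vertex. Otherwise every $\alpha_m$ reduces to a nonzero periodic point. At
most one path has this property, since a map is injective on its periodic
points.

A path with no stable vertex would therefore be fixed by $G$. Its vertices
would be infinitely many rational numbers of bounded height, which is
impossible. By K\"onig's lemma, all vertices of some level are stable.
\end{proof}

\subsection{Two-torsion}\label{twotors}

Fix $n\geq2$ and write $J=J_n$ and $R=R_n$. The points of $J[2]$ correspond to
the subsets of even size of $R\cup\{c\}$. Discarding $c$, we identify $J[2]$
with $\F_2^R$. Thus $\{a\}$ stands for the class of $(a,0)-(c,0)$. The Weil
pairing, written additively, is
\[ \langle Y,Z\rangle=|Y\cap Z|+|Y|\,|Z|\pmod 2. \]

Let $\Kab\subseteq k\subseteq\Kbar$ be a field, and let $Y,Z\in J[2](k)$.
Choose $\tilde Y$ with $2\tilde Y=Y$. The character
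$\sigma\mapsto\langle\sigma\tilde Y-\tilde Y,Z\rangle$ of $\Gal(\Kbar/k)$
defines a class $[Y,Z]\in k^*/k^{*2}$, bilinear in $Y$ and $Z$. If $\pi$ is an
endomorphism defined over $k$, with Rosati adjoint $\pi^\dagger$, then
\begin{equation}\label{adj}
[\pi Y,Z]=[Y,\pi^\dagger Z].
\end{equation}

A \textbf{quartet} in $R_m$ is a fiber of $f^2\colon R_m\to R_{m-2}$, and a
\textbf{block} is a fiber of $f^4\colon R_m\to R_{m-4}$. A quartet has the
form $\{\pm b,\pm b'\}$. Let $U\subseteq J[2]$ be the space of unions of
quartets. Its orthogonal complement is spanned by the even subsets of
quartets. For $Z\subseteq R$ put $q(Z)=\prod_{b\in Z}(b-c)$.

\begin{lem}\label{kummer}
Let $Z\subseteq R\cap k$ have even size.
\begin{enumerate}[(i)]
\item $[R,Z]=q(Z)$.
\item If $Y\in U$ is $k$-rational and $Z$ lies in the quartet of $b$, then
$[Y,Z]=q(Z)^{Y(b)}$.
\item If $a\in (R\cap k)\smallsetminus Z$, then
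$[\{a\},Z]=q(Z)\prod_{b\in Z}(b-a)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the usual description of the $2$-descent map by the functions $x-b$;
see \cite{Sch}. Let $Y'$ be the even subset of $R\cup\{c\}$ corresponding to
$Y$. Then $[Y,Z]=\prod_{b\in Z}\kappa(b)$, where $\kappa(b)$ is the product
of $b-a$ over all $a$ in whichever of $Y'$ and
$(R\cup\{c\})\smallsetminus Y'$ does not contain $b$. Signs play no role,
since $\sqrt{-1}\in k$. This gives (i) and (iii). In (ii), $\kappa(b)$ is
$(b-c)^{Y(b)}$ times an element of $k^*$ that depends only on $f^2(b)$.
\end{proof}

\begin{lem}\label{reduce}
Suppose that every endomorphism of $J$ defined over $\Kab$ acts as a scalar
on $J[2]$. Then $\End(J)=\Z$.
\end{lem}

\begin{proof}
The ring $E$ of endomorphisms over $\Kab$ satisfies $E=\Z+2E$, so $E=\Z$.
All endomorphisms of $J$ are defined over $K(J[4])$ by \cite{Sil}, and this
is a $2$-extension of $K$. So a finite $2$-group $P$ acts on the semisimple
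algebra $D=\End(J)\otimes\C$, and $[P,P]$ fixes only the scalars.

In particular $[P,P]$ is transitive on the simple factors of $D$. Every
maximal subgroup of $P$ contains $[P,P]$, so there is only one factor, and
$D$ is the algebra of linear maps of a vector space $V$. The projective
action on $V$ lifts to an irreducible representation of a finite $2$-group.
If $\dim V>1$, this representation is induced from a subgroup of index $2$.
Then $[P,P]$ fixes a nontrivial idempotent, a contradiction.
\end{proof}

\section{Prime divisors of odd multiplicity}\label{primes}

In this section and the next we assume the hypotheses of
Theorem~\ref{thmK}, and we fix $N_0$ such that all vertices of level at least
$N_0$ are stable. Our diophantine input is the following application of
Faltings' theorem. The argument is that of \cite[Proposition 12]{BIJ} and
\cite[Proposition 3.1]{HT}.

\begin{prop}\label{odd}
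Let $w$ be a vertex, and let $S$ be a finite set of primes of $K(w)$. For all
large $r$, the number $c_r-w$ has odd valuation at some prime outside $S$. In
particular it is not a square in $K(w)$.
\end{prop}

\begin{proof}
The elements of $K(w)^*$ with even valuation outside $S$ fall into finitely
many square classes. For each representative $\gamma$, the curve
$\gamma y^2=f^3(x)-w$ has genus $3$, because $w$ is not post-critical. It
therefore has finitely many points over $K(w)$ \cite{Fal}. An exceptional $r$
gives a point with $x=c_{r-3}$ on one of these curves, and the $c_r$ are
distinct.
\end{proof}

\section{Ramification and Galois theory}\label{galois}

We say that $\sigma\in G$ \textbf{switches} a vertex $v$ if it fixes $v$ and
exchanges the two children of $v$. A vertex is moved by $\sigma$ exactly when
it lies strictly below a switched vertex. Let $\Rist(w)$ be the group of
elements of $G$ that fix every vertex outside $T_w$, and put
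$\Gamma_w=\Gamma\cap\Rist(w)$. The commutator of an element of $G_w$ and an
element of $\Rist(w)$ lies in $\Gamma_w$.

\begin{defn}
A vertex $w$ satisfies \textbf{Condition S} if for all large $m$ and all
$b\in R_m(w)$, the group $\Gamma_w$ contains each of the following:
\begin{enumerate}[(a)]
\item an element that fixes $R_m$ pointwise and switches, among the vertices
of $R_m$, exactly those in the quartet of $b$;
\item an element that fixes $R_m$ pointwise and switches, within the quartet
of $b$, exactly $b$ and $-b$;
\item an element that fixes the block of $b$ pointwise and switches, within
this block, only $b$.
\end{enumerate}
\end{defn}

We will show that every vertex of level at least $N_0$ satisfies
Condition~S.

\begin{defn}
A prime $\fP$ of $\Kbar$ is \textbf{$L$-good} if it is odd, if $c$ and $\beta$
are $\fP$-integral, and if $c_j-\beta$ and $f^j(\beta)-\beta$ are $\fP$-units
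for $1\leq j\leq L+1$. A vertex $v$ is \textbf{critical} for $\fP$ if
$v\equiv c\pmod\fP$.
\end{defn}

For each $L$, the primes that are not $L$-good lie over finitely many primes
of $K$. We write $I_\fP\subseteq G$ for the inertia group of $\fP$.

\begin{lem}\label{crit}
Let $\fP$ be $L$-good.
\begin{enumerate}[(i)]
\item Every vertex switched by an element of $I_\fP$ is critical.
\item Critical vertices have level greater than $L$. The levels of two
critical vertices are equal or differ by more than $L$.
\item If two distinct vertices of the same level are congruent, then their
last common ancestor is critical.
\item At most two vertices of level $L$ have a critical vertex below them. If
$c$ is periodic modulo $\fP$, at most one does.
\item If $c$ is not periodic modulo $\fP$, then each level contains at most
one critical vertex, and the number of vertices of $R_m$ with a critical
vertex below them is bounded independently of $m$.
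\end{enumerate}
\end{lem}

\begin{proof}
If the children $\pm a$ of $v$ are congruent, then $a\equiv0$ and
$v\equiv c$. This proves (i) and (iii). A critical vertex of level $m$ gives
$c_{m+1}\equiv\beta$. A second one of level $m'>m$ gives
$f^{m'-m}(\beta)\equiv\beta$. This proves (ii).

By (ii) and (iii), the vertices of level $L$ are pairwise incongruent. One
that has a critical vertex below it is congruent to some $c_i$ with $i\geq1$
and $c_{i+L}\equiv\beta$. At most one periodic residue class maps to $\beta$
under $f^L$. Suppose that $c_i$ and $c_{i'}$ both do, where $i<i'$ and neither
is periodic modulo $\fP$. Then $c_{i+L}\equiv c_{i'+L}$, so $c_{i+L}$ is
periodic, and hence $i'<i+L$. But $f^{i'-i}(\beta)\equiv\beta$, contrary to
the choice of $\fP$. This proves (iv).

In (v), no critical vertex lies strictly below another. By (iii), the
vertices of $R_m$ with a critical vertex below them are pairwise
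incongruent. Each is congruent to a point in the finite orbit of $c$ modulo
$\fP$. Both claims follow.
\end{proof}

\begin{lem}\label{inertia}
Let $w$ be stable and let $L\geq1$. For all large $m$ and all $b\in R_m(w)$,
there are an $L$-good prime $\fP$ and an element $\sigma\in I_\fP$ that
switches $b$. If $u=f^L(b)$, then $\sigma$ fixes $R_m(u)$ pointwise and
switches no element of $R_m(u)$ other than $b$.
\end{lem}

\begin{proof}
Let $N$ be the level of $w$. The norm of $b-c$ from $K(b)$ to $K(w)$ is
$\pm(c_{m-N+1}-w)$. By Proposition~\ref{odd}, for large $m$ the element $b-c$
has odd valuation at a prime of $K(b)$ that lies under an $L$-good prime.
That prime ramifies in $K(b)(\sqrt{b-c})$, which gives $\sigma$. Now $\sigma$
fixes $u$, and by Lemma~\ref{crit}(ii) and (iii) the only critical vertex of
level at most $m$ in $T_u$ is $b$. Apply Lemma~\ref{crit}(i).
\end{proof}

\begin{lem}\label{propagate}
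Let $w$ be stable. If $\Rist(w)$ acts nontrivially on $T$, then $w$ satisfies
Condition~S.
\end{lem}

\begin{proof}
Put $V_m=\F_2^{R_m(w)}$. To each element of $\Gamma_w$ that fixes $R_m$
pointwise, attach the set of vertices of $R_m$ that it switches. These sets
form a $G_w$-submodule $H_m$ of $V_m$.

We first show that $H_m\neq0$ for arbitrarily large $m$. Let
$g\in\Rist(w)$ move a vertex $v$, and let $L$ exceed the level of $v$. Take
$\sigma$ from Lemma~\ref{inertia}, switching a vertex $b$ below $v$. By
Lemma~\ref{crit}(i)--(iii), $\sigma$ does not switch $gb$. So the commutator
$[g,\sigma]\in\Gamma_w$ acts nontrivially on $T$. It fixes $R_L$ pointwise,
because $\sigma$ does. Hence $H_m\neq0$ for some $m\geq L$.

Now suppose that $m$ is large and $H_{m-1}\neq0$. By \eqref{perm} there is
$\tau\in\Gamma_w$ with $\tau a=-a$ for all $a\in R_m(w)$. Its action on $R_m$
commutes with that of $G_w$. Given $b\in R_m(w)$, take $\sigma$ from
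Lemma~\ref{inertia} with $L=5$. Then
$\sigma\cdot\tau\sigma^{-1}\tau^{-1}$ lies in $\Gamma_w$ and fixes $R_m$
pointwise. Both factors fix the quartet of $b$ pointwise. Within it, the first
switches only $b$ and the second only $-b$. This proves (b) at level $m$ and
shows that $H_m\neq0$. By induction, (b) holds for all large $m$.

For (a), view $V_{j-1}$ inside $V_j$ by taking preimages under $f$. It is the
kernel of the map $V_j\to V_{j-1}$ that sums over pairs of siblings. We claim
that for large $j$, a submodule $H$ of $V_j$ with $H\not\subseteq V_{j-1}$
contains $V_{j-1}$. By \eqref{perm}, $H$ contains a set $Y$ with one element
from each pair of siblings. If $N$ is the level of $w$, then
$\delta=\prod_{a\in Y}a$ satisfies $\delta^2=c_{j-N}-w$. By
Proposition~\ref{odd}, some $g\in G_w$ has $g\delta=-\delta$. Then $gY+Y$ is a
union of an odd number of pairs of siblings, and it generates $V_{j-1}$ by
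\eqref{perm}. This proves the claim. By (b) we have
$H_m\not\subseteq V_{m-2}$. The claim, with $j=m$ or $j=m-1$, gives
$H_m\supseteq V_{m-2}$, which is (a).

For (c), take $\sigma$ as above and put $u=f^5(b)$. By (a), some
$\tau\in\Gamma_w$ switches $u$. Then
$\sigma\cdot\tau\sigma^{-1}\tau^{-1}\in\Gamma_w$ fixes $R_m(u)$ pointwise and
switches only $b$ and $\tau b$ there. The vertex $\tau b$ is not in the block
of $b$.
\end{proof}

\begin{prop}\label{condS}
Every vertex of level $N\geq N_0$ satisfies Condition~S.
\end{prop}

\begin{proof}
Let $A$ be the set of $w\in R_N$ for which $\Rist(w)$ acts nontrivially. It is
$G$-invariant, and by Lemma~\ref{propagate} it suffices to show that $A=R_N$.
By the same lemma there is $M\geq N$ such that, for $w\in A$, every vertex of
$T_w$ of level at least $M$ is switched by an element of $\Gamma_w$. So for
$w\in A$ and $x\in R_M(w)$, each level of $T_x$ lies in one orbit of
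$\Gamma_w$.

Suppose that $A\neq R_N$, and put $L=M+2$. By Lemma~\ref{inertia} there are an
$L$-good prime $\fP$ and an element $\sigma\in I_\fP$ that switches a vertex
below $R_N\smallsetminus A$. Among such vertices let $v$ have the least level
$m$, and let $w\in R_N\smallsetminus A$ be its ancestor. If $c$ were periodic
modulo $\fP$, then Lemma~\ref{crit}(iv) would give $\sigma\in\Rist(w)$. So
Lemma~\ref{crit}(v) applies.

Let $L'>m$ be large. Call $s\in R_{L'}$ \emph{occupied} if $\sigma$ moves a
vertex of $T_s$. Apart from a number bounded independently of $L'$, the
occupied vertices lie below vertices switched by $\sigma$. The switched
vertices have distinct levels, all greater than $L$. Those below
$R_N\smallsetminus(A\cup\{w\})$ have level greater than $m+L$. Summing
geometric series, we may fix $L'$ so that:
\begin{enumerate}[(1)]
\item every vertex of level $M$ has an unoccupied descendant in $R_{L'}$;
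\item the occupied vertices below $R_N\smallsetminus(A\cup\{w\})$ form a
proportion less than $2^{-m-N}$ of $R_{L'}$.
\end{enumerate}

Take an inertia element $\sigma'$ at an $L'$-good prime that switches a vertex
below $w$. It does not lie in $\Rist(w)$. By Lemma~\ref{crit}(iv) there are
$u,s\in R_{L'}$, with $u$ below $w$ and $s$ not, such that $\sigma'$ moves
only vertices in $T_u\cup T_s$. It acts nontrivially on $T_u$.

We claim that for some $g\in G$, the vertex $gu$ lies below $v$ and $gs$ is
unoccupied. If $s$ lies below $A$, first move $u$ below $v$ by an element of
$G_w$. The image of $s$ lies below some $w'\in A$. By (1), an element of
$\Gamma_{w'}$ moves it to an unoccupied vertex, and this element fixes $T_w$
pointwise. If $s$ does not lie below $A$, choose $g$ at random for Haar
measure. With probability at least $2^{-m}$ the vertex $gu$ lies below $v$.
In that case $g$ fixes $w$, so $gs$ lies below
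$R_N\smallsetminus(A\cup\{w\})$. The orbit of $s$ contains a proportion at
least $2^{-N}$ of $R_{L'}$. Hence $gs$ lies in the set described in (2) with
probability less than $2^{-m}$. This proves the claim.

Put $\sigma''=g\sigma'g^{-1}$. Both $\sigma$ and $\sigma''$ fix $w$, and
outside $T_w$ they move disjoint sets of vertices. So
$[\sigma,\sigma'']\in\Rist(w)$. The vertices of $T_w$ moved by $\sigma''$ form
a nonempty subset of $T_{gu}$, and $\sigma$ moves $gu$. Thus the commutator
acts nontrivially, contradicting $w\notin A$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thmK}]
Apply Proposition~\ref{condS} at level $N_0$. We obtain $N_1\geq N_0$ such
that every vertex of level at least $N_1$ is switched by an element of
$\Gamma$. So for $w\in R_{N_1}$, each level of $T_w$ lies in one
$\Gamma$-orbit. Take $n\geq N_1+4$ so large that parts (a)--(c) of
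Condition~S hold for all $w\in R_{N_1}$ and all $m\geq n-2$.

We use the notation of Section~\ref{twotors}. Let $\pi$ be an endomorphism of
$J$ defined over $\Kab$. By Lemma~\ref{reduce} it suffices to show that $\pi$
is scalar on $J[2]$. The point $\lambda=\pi R$ is fixed by $\Gamma$. As a
function $R\to\F_2$, it is therefore constant on $R_n(w)$ for each
$w\in R_{N_1}$. In particular $\lambda\in U$. Everything that we prove for
$\pi$ also applies to $\pi^\dagger$.

\medskip\noindent\emph{Step 1. If $Z$ is an even subset of a quartet $Q$, then
$\pi^\dagger Z$ is an even subset of the block containing $Q$.}

Modulo $2$ we have
$|\pi^\dagger Z|=\langle\pi^\dagger Z,R\rangle=\langle Z,\lambda\rangle=0$.
Let $a\in R$ lie outside the block. By (a) at level $n-2$, some element of
$\Gamma$ exchanges the two pairs of siblings in $Q$ and sends $a$ to $\pm a$.
By (a) at level $n-1$, one element of $\Gamma$ negates $a$ and fixes $Q$
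pointwise, and another negates the elements of $Q$ and fixes $a$. So $Q$ lies
in one orbit of the stabilizer of $a$ in $\Gamma$. Hence
$\langle\pi^\dagger\{b\},\{a\}\rangle$ is the same for all $b\in Q$, and
$\langle\pi^\dagger Z,\{a\}\rangle=0$. As $\pi^\dagger Z$ is even, this says
that $a\notin\pi^\dagger Z$.

\medskip\noindent\emph{Step 2. For $Z$ as above and $b\in Q$, we have
$\pi Z=\pi^\dagger Z=\lambda(b)Z$. For every $a\in R$ there are
$Y_a,Y_a'\in U$ with}
\begin{equation}\label{shape}
\pi\{a\}=\lambda(a)\{a\}+Y_a,\qquad \pi^\dagger\{a\}=\lambda(a)\{a\}+Y'_a.
\end{equation}

Let $k$ be generated over $\Kab$ by the block containing $Q$. By \eqref{adj}
and Lemma~\ref{kummer},
\[ q(Z)^{\lambda(b)}=[\pi R,Z]=[R,\pi^\dagger Z]=q(\pi^\dagger Z). \]
By (c), the elements $x-c$ with $x$ in the block are independent in
$k^*/k^{*2}$. Hence $\pi^\dagger Z=\lambda(b)Z$. It follows that
$\pi\{a\}+\lambda(a)\{a\}$ is orthogonal to every even subset of every
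quartet, so it lies in $U$. Moreover $\pi^\dagger R\in U$, and
\[
(\pi^\dagger R)(a)=\langle\pi^\dagger R,\{a\}\rangle
=\langle R,\pi\{a\}\rangle=\lambda(a).
\]
So $\pi^\dagger R=\lambda$, and the remaining statements follow by symmetry.

\medskip\noindent\emph{Step 3. The function $\lambda$ is constant.}

Suppose that $\lambda(a)\neq\lambda(b)$. Let $Q=\{\pm b,\pm b'\}$ be the
quartet of $b$, and let $k=\Kab(a,Q)$. For even $Z\subseteq Q$ we have
$[\pi\{a\},Z]=[\{a\},Z]^{\lambda(b)}$. By \eqref{shape} this reads
$[\{a\},Z]\,[Y_a,Z]=1$, and Lemma~\ref{kummer} gives
\begin{equation}\label{rel}
q(Z)^{1+Y_a(b)}\prod_{x\in Z}(x-a)=1\quad\text{in }k^*/k^{*2}.
\end{equation}
The same holds with $-a$ in place of $a$. Also $Y_{-a}=Y_a$, since
$\pi\{a,-a\}=\lambda(a)\{a,-a\}$. Multiplying the two relations for
$Z=\{b,b'\}$ shows that $(b^2-a^2)(b'^2-a^2)$ is a square in $k$. This number
equals $\prod_{x\in Q}(x-a)$. So \eqref{rel} with $Z=Q$ shows that
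$q(Q)^{1+Y_a(b)}$ is a square in $k$.

Let $w\in R_{N_1}$ be the ancestor of $b$. Then $a\notin T_w$. The element of
$\Gamma_w$ given by (c) thus fixes $k$, and it negates $\sqrt{q(Q)}$. Hence
$Y_a(b)=1$. By symmetry $Y'_b(a)=1$. But then
\[
\lambda(a)+1=\langle\pi\{a\},\{b\}\rangle
=\langle\{a\},\pi^\dagger\{b\}\rangle=\lambda(b)+1,
\]
a contradiction.

\medskip\noindent\emph{Step 4. The endomorphism $\pi$ is scalar on $J[2]$.}

Replacing $\pi$ by $\pi-1$ if necessary, we may assume that $\lambda=0$. Let
$k=\Kab(R)$ and $a,b\in R$. Put $Z=\{b,b'\}$, where $\{\pm b,\pm b'\}$ is the
quartet of $b$. Then
\[ q(Z)^{Y_a(b)}=[\pi\{a\},Z]=[\{a\},\pi^\dagger Z]=1. \]
By (b), $q(Z)$ is not a square in $k$. So $Y_a(b)=0$ for all $a$ and $b$, and
$\pi$ vanishes on $J[2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
Combine Theorem~\ref{thmK} with Proposition~\ref{stableQ}.
\end{proof}

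\section{Integer parameters}\label{integers}

Let $c\in\Z\smallsetminus\{0,-1,-2\}$ and $\beta=0$. Here primitive prime
divisors are available, and we can use the vanishing cycles at these primes,
as Yelton does \cite{Yel}. When $-c$ is not a square, Theorem~\ref{thmZ} also
follows from his theorem and the next lemma.

\begin{lem}\label{prim}
Let $n\geq2$ and $a\in R_n$. There is an odd prime $\fP$ of $\overline\Q$ with
$a\equiv c\pmod\fP$ that does not divide $c_1\cdots c_n$.
\end{lem}

\begin{proof}
For $j\geq2$ we have
\begin{equation}\label{growth}
c_j-|c|\geq|c_1\cdots c_{j-1}|,
\end{equation}
and in particular $c_j\geq2|c|$. For $j=2$ this holds because $|c+1|\geq2$.
The induction step is $c_{j+1}-|c|\geq c_j^2-2|c|\geq c_j(c_j-|c|)$.

For $w\in\Z$, taking norms shows that $f^r(x)-w$ is irreducible if $w-c$ and
$c_2-w,\dots,c_r-w$ are not squares. Take $w=0$ if $-c$ is not a square, and
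$w=\pm m$ if $c=-m^2$ with $m\geq2$. In the second case $w-c=m^2\pm m$ is not
a square. The number $c_2-w$ is either $c(c+1)$ or lies strictly between
$(m^2-1)^2$ and $m^4$, so it is not a square. For $j\geq3$ we have
$c_j-w=c_{j-1}^2+(c-w)$ with $0<|c-w|\leq c_{j-1}$, and again this is not a
square. So the minimal polynomial $g$ of $a$ is $f^n$ or $f^{n-1}\mp m$. In
both cases $g(c)$ divides $c_{n+1}$, and $|g(c)|>|c_1\cdots c_{n-1}|$ by
\eqref{growth}.

Suppose that a prime $p$ divides $c_{n+1}$ and $c_d$, with $d\leq n$ minimal.
Then $d$ divides $n+1$, so $d\leq n-1$. Since
$c_{n+1}\equiv c_d\pmod{c_d^2}$, we have $v_p(c_{n+1})=v_p(c_d)$. Hence $g(c)$
has a prime factor $p$ that does not divide $c_1\cdots c_n$. It is odd because
$c_2$ is even. As $g(c)$ is the norm of $c-a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmZ}]
Let $n\geq2$ and $a\in R_n$, and take $\fP$ from Lemma~\ref{prim}. The roots
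of $f^n$ are distinct modulo $\fP$, so the reduction of $B_n$ has a single
node, where the branch points $a$ and $c$ meet. Thus $J_n$ has semistable
reduction of toric rank one, and the toric part of $J_n[2]$ is generated by
the vanishing cycle $\{a\}$. Every endomorphism over $\overline\Q$ preserves
the toric part.

So for $\pi\in\End(J_n)$ there are functions $\lambda,\lambda'\colon
R_n\to\F_2$ with $\pi\{a\}=\lambda(a)\{a\}$ and
$\pi^\dagger\{a\}=\lambda'(a)\{a\}$. For $a\neq b$ we have
$\langle\{a\},\{b\}\rangle=1$, whence $\lambda(a)=\lambda'(b)$. Since
$|R_n|\geq4$, the function $\lambda$ is constant. Therefore
$\End(J_n)=\Z+2\End(J_n)$, and so $\End(J_n)=\Z$. Finally, $J_1$ is simple
because it is an elliptic curve.
\end{proof}

The bound $n\geq2$ is sharp. For $c=3$ the curve $B_1$ is $y^2=(x-1)^3-8$,
which has complex multiplication.

\begin{thebibliography}{GNT13}

\bibitem[BIJ+17]{BIJ}
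A.~Bridy, P.~Ingram, R.~Jones, J.~Juul, A.~Levy, M.~Manes,
S.~Rubinstein-Salzedo, and J.~H. Silverman, \emph{Finite ramification for
preimage fields of post-critically finite morphisms}, Math. Res. Lett.
\textbf{24} (2017), 1633--1647.

\bibitem[Fal83]{Fal}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GNT13]{GNT}
C.~Gratton, K.~Nguyen, and T.~J. Tucker, \emph{$ABC$ implies primitive prime
divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. \textbf{45} (2013),
1194--1208.

\bibitem[Gri00]{Gri}
R.~I. Grigorchuk, \emph{Just infinite branch groups}, New horizons in pro-$p$
groups, Progr. Math., vol. 184, Birkh\"auser, Boston, 2000, pp.~121--179.

\bibitem[HT25]{HT}
M.~Han and T.~J. Tucker, \emph{Finite index theorems for iterated Galois
groups of preperiodic points for unicritical polynomials}, arXiv preprint,
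2025.

\bibitem[Hin15]{Hin}
W.~Hindes, \emph{The arithmetic of curves defined by iteration}, Acta Arith.
\textbf{169} (2015), 1--27.

\bibitem[IS09]{IS}
P.~Ingram and J.~H. Silverman, \emph{Primitive divisors in arithmetic
dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem[JL17]{JL}
R.~Jones and A.~Levy, \emph{Eventually stable rational functions}, Int. J.
Number Theory \textbf{13} (2017), 2299--2318.

\bibitem[Sch95]{Sch}
E.~F. Schaefer, \emph{$2$-descent on the Jacobians of hyperelliptic curves},
J. Number Theory \textbf{51} (1995), 219--232.

\bibitem[Sil92]{Sil}
A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian
varieties}, J. Pure Appl. Algebra \textbf{77} (1992), 253--262.

\bibitem[Yel17]{Yel}
J.~Yelton, \emph{Boundedness results for $2$-adic Galois images associated to
hyperelliptic Jacobians}, arXiv:1703.10917.

\bibitem[Zar00]{Zar}
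Yu.~G. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication},
Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
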